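\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[SI-martingales and smooth families]{Spatially independent martingales, infinite dimensional families, and the optimal H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

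\begin{abstract}
Shmerkin and Suomala proved that a spatially independent martingale of codimension $\alpha$ meets a family of $s$-dimensional measures in a H\"older continuous way, provided $s>\alpha$ and the family is almost finite dimensional. Under scale invariant versions of their assumptions on the martingale, we extend this to infinite dimensional families and find the optimal exponent. For Lipschitz weights and the family of all $C^m$ embeddings of an Ahlfors $s$-regular measure, with any $m>1$ and any $s>\alpha$, we obtain every exponent below $(1-1/m)\min\{1,(s-\alpha)/2\}$, and this value cannot be increased. As applications, we (a) determine the H\"older exponent of the affine sections of Poissonian ball cut-outs, (b) obtain projection, slicing and sumset theorems valid for all $C^{1+\e}$ maps simultaneously, (c) construct a planar set of dimension one which is not convex tube null, disproving a conjecture of Shmerkin and Suomala.
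\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}

Let $\mu_\infty$ be a random measure of dimension $d-\alpha$ in $\R^d$, obtained as the limit of a martingale of densities $\mu_n$. A fixed measure $\eta$ of dimension $s>\alpha$ is expected to meet $\mu_\infty$ with positive probability, and $\lim_n\int\mu_n\,d\eta$ is the mass of the intersection. Questions about projections, slices and sumsets require more: one has to control uncountably many $\eta$ on a single event. For fractal percolation and lines this was done by Rams and Simon \cite{RS} and by Peres and Rams \cite{PR}.

Shmerkin and Suomala \cite{SS18} developed a general theory around the notion of a spatially independent martingale (SI-martingale). Given measures $\{\eta_t\}_{t\in\Gamma}$ indexed by a metric space, write $Y_n^t=\int\mu_n\,d\eta_t$. Their main result \cite[Theorem 4.1]{SS18} assumes that
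\begin{enumerate}
\item[(H1)] for each $\xi>0$, $\Gamma$ is covered by $\exp(O_\xi(r^{-\xi}))$ balls of radius $r$;
\item[(H2)] $\eta_t(B(y,r))\le Cr^s$;
\item[(H3)] $\mu_n\le C2^{\alpha n}$;
\item[(H4)] $|Y_n^t-Y_n^u|\le C2^{\theta n}d(t,u)^{\gamma_0}$ for all large $n$.
\end{enumerate}
It asserts that if $s>\alpha$, then almost surely $Y_n^t$ converges uniformly, and the limit is H\"older with any exponent
\begin{equation}\label{eq:old}
\gamma<\frac{(s-\alpha)\gamma_0}{s-\alpha+2\theta}\,.
\end{equation}
This was extended to weakly dependent martingales in \cite{SS20}, and Falconer and Jin \cite{FJ} obtained results of the same type for Gaussian multiplicative chaos and finite dimensional families. For self-convolutions of a class of $M$-adic measures, the optimal exponent was found in \cite{SS17}, by an argument tied to the grid.

Two problems remain. The first is that \eqref{eq:old}, with the values of $\theta$ that can be verified, is far from optimal, see \cite[Remark 6.2]{SS18}. The second is that (H1) allows planes and algebraic curves of bounded degree, but not the family of all $C^2$ curves. One may relax (H1) to a single $\xi<\gamma_0(s-\alpha)/\theta$ \cite[Remark 4.2]{SS18}, but $C^m$ curves have $\xi=1/m$, so this is of no help when $s-\alpha$ is small. Indeed, for convex curves the results of \cite{SS15} need the random set to have dimension larger than $5/3$, and it is conjectured there that no set of dimension close to $1$ will do.

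In this article we solve both problems for a class of martingales which satisfy scale invariant versions of (H3) and (H4). Our results are as follows.

\begin{enumerate}
\item The main result, Theorem \ref{thm:main}, replaces (H1) by a local condition which holds for every bounded family of $C^m$ maps, $m>1$. If $\nu$ is Ahlfors $s$-regular and the weights of the martingale are Lipschitz at their own scale, then in the whole range $s>\alpha$ the intersection with $f\nu$ exists for all $C^m$ embeddings $f$ at once. It is H\"older in $f$, for the uniform norm, with any exponent below
\begin{equation}\label{eq:new}
\Big(1-\frac1m\Big)\min\Big\{1,\frac{s-\alpha}{2}\Big\}\,.
\end{equation}
Under (H1), the factor $1-1/m$ disappears and Ahlfors regularity is not needed.

\item The value \eqref{eq:new} is optimal for every $m>1$, every integer $s<d$ and every $\alpha\in(0,s)$, see Theorem \ref{thm:sharp}. The result fails for $m=1$, and it fails for $m$ near $1$ if Ahlfors regularity is dropped (Remarks \ref{rem:lip} and \ref{rem:frostman}).

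\item For the ball cut-out measure and the family of all $k$-planes, the supremum of the H\"older exponents is exactly $\min\{1,(k-\alpha)/2\}$, see Theorem \ref{thm:affine}. In the plane this is $\frac{1-\alpha}{2}$, while \cite[Theorem 7.1]{SS18} gives $\frac{1-\alpha}{2(5+\alpha)}$.

\item Section \ref{sec:proj} treats images under all $C^{1+\e}$ submersions, in any dimension, whereas \cite{SS18} deals with linear maps and planar polynomials. We also obtain the statement on sums with arbitrary sets left open in \cite[Remarks 13.2(ii)]{SS18}.

\item There is a compact planar set of Hausdorff and box dimension $1$ which is not tube null for tubes around convex curves (Theorem \ref{thm:convex}). This lowers $5/3$ to the optimal value and disproves the conjecture from \cite{SS15}.
\end{enumerate}

Some earlier results on smooth maps should be mentioned. Rams and Simon \cite{RS} showed that planar fractal percolation of dimension larger than $1$ is mapped to a set containing an interval by any smooth function which is strictly increasing in both coordinates. For dynamically defined Cantor sets, a similar contrast between higher smoothness and $C^1$ appears in the work of Moreira and Yoccoz \cite{MY} and Moreira \cite{Mor}. Linearizing a map on small pieces is a standard device in projection theory, see \cite{HS}. For recent results on absolute continuity in the dynamical setting, see \cite{ARW,JS}.

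\subsection{General setup and main examples}

We work with products $\mu_n=W_0W_1\cdots W_n$ of random weights, where $W_n$ lives at scale $2^{-n}$, and with measures $\eta_f=f\nu$, where $f$ ranges over a family of maps. There are three examples to keep in mind: fractal percolation, the Poissonian ball cut-out, and the soft cut-out, in which the edges of the removed balls are slightly blurred. They are defined in Section \ref{sec:examples}.

The reason infinite dimensional families can be handled is the following. Up to an error $\delta$, a $C^m$ curve consists of $\delta^{-1/m}$ polynomial arcs, and it meets about $\delta^{-(1-\alpha)}$ cubes of side $\delta$ of the random set. A union bound over curves therefore needs $1/m<1-\alpha$. However, only about $\delta^{-(1-\alpha)/m}$ of the arcs come near the random set at all, and this is much smaller than $\delta^{-(1-\alpha)}$ as soon as $m>1$. Proposition \ref{prop:count} makes this count rigorous, for all curves simultaneously.

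\section{Notation}\label{sec:notation}

The letters $C,c$ denote positive deterministic constants, and $K$ denotes an almost surely finite random variable. All of them may change from line to line. In Sections \ref{sec:setting} and \ref{sec:main}, each $K$ is \emph{uniformly tight}: $\PP(K>u)\to0$ as $u\to\infty$, at a rate which depends only on $\nu$, the exponents in the estimate, and the constants in the hypotheses.

We write $\Q_n$ for the half-open dyadic cubes of side $2^{-n}$ in $\R^d$, and $3Q$ for the union of $Q$ and its neighbours. The image of a measure $\nu$ under $f$ is $f\nu$. The total variation of a signed measure $\rho$ is $|\rho|$, and $\|\rho\|=|\rho|(\R^d)$. A measure $\nu$ is Ahlfors $s$-regular if $cr^s\le\nu(B(x,r))\le Cr^s$ for $x\in\supp\nu$ and $0<r\le1$.

For real $m>1$, write $m=m_0+a$ with $m_0$ an integer and $0<a\le1$. By $C^m$ we mean the space of maps whose derivatives up to order $m_0$ are bounded and $a$-H\"older.

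\section{The setting}\label{sec:setting}

\subsection{The random measures}

Let $(\BB_n)_{n\ge-1}$ be a filtration of complete $\sigma$-algebras. Let $W_n\colon\R^d\to[0,\infty)$, $n\ge0$, be random functions, jointly measurable with respect to $\BB_n$ and the Borel sets. Completeness ensures that suprema over Borel sets are measurable. For $-1\le i\le n$, put
\[
\mu_{i,n}=W_{i+1}\cdots W_n\,,\qquad \mu_n=\mu_{-1,n}\,,
\]
with empty products equal to $1$.

\begin{defn}
We say that $(\mu_n)$ is a \textbf{regular SI-martingale of codimension $\alpha$} if the following hold.
\begin{enumerate}
\item[(W1)] $W_0$ is deterministic with bounded support, and $\EE(W_n(y)|\BB_{n-1})=1$ for all $y$ and $n\ge1$.
\item[(W2)] Given $\BB_{n-1}$, the restrictions of $W_n$ to sets at mutual distance at least $C2^{-n}$ are independent.
\item[(W3)] $W_n\le w_n$ for constants $w_n\ge1$ such that $w_{i+1}\cdots w_n\le C2^{\alpha(n-i)}$ whenever $-1\le i<n$.
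\item[(W4)] There is a sequence $\e_L\to0$ such that $\EE(\sup_QW_n|\BB_{n-1})\le1+\e_L$ for all $n,L\ge1$ and $Q\in\Q_{n+L}$.
\end{enumerate}
\end{defn}

Such a sequence is an SI-martingale in the sense of \cite{SS18}, and satisfies (H3). In particular, it almost surely has a weak limit $\mu_\infty$. Condition (W4) is a uniform form of Riemann integrability.

\subsection{Families of maps}\label{subsec:families}

Let $\nu$ be a nonzero finite measure with compact support $E\subset\R^N$, and let $\Gamma$ be a nonempty family of uniformly Lipschitz maps $E\to\R^d$. A \textbf{piece} of level $\ell\ge0$ is a nonempty intersection of $E$ with a half-open dyadic cube of side $2^{-\ell}$. These form a partition $\cP_\ell$ of $E$. For $f,g\in\Gamma$ and $P\subset E$, let
\[
\eta_f=f\nu\,,\qquad |f-g|_P=\sup_P|f-g|\,,\qquad Y_n^f(P)=\int_P\mu_n\circ f\,d\nu\,,
\]
and $Y_n^f=Y_n^f(E)=\int\mu_n\,d\eta_f$.

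\begin{defn}\label{def:order}
Fix $m>1$, $C_1>0$, and nonempty finite sets $\Gamma_0\subset\Gamma_1\subset\cdots\subset\Gamma$ such that $\log\#\Gamma_\ell=O_\e(2^{\e\ell})$ for all $\e>0$. A piece $P\in\cP_\ell$ is \textbf{good} for $f\in\Gamma$ if there is $f_P\in\Gamma_\ell$ with
\[
|f-f_P|_P\le C_12^{-m\ell}\,,
\]
and \textbf{bad} otherwise. We say that $\Gamma$ has \textbf{order $m$} if, for some choice of $C_1$ and $(\Gamma_\ell)$, all pieces are good for all $f\in\Gamma$.
\end{defn}

If $\Gamma$ satisfies (H1) for the uniform metric, then it has order $m$ for every $m$. The point of the definition is that $f_P$ may depend on $P$.

Here is the main example. Fix a closed cube containing $E$ (namely $E$ itself, if $E$ is a cube). Let $\Gamma_{m,R}$ consist of the maps which have $C^m$ norm at most $R$ on this cube and satisfy $|f(x)-f(x')|\ge|x-x'|/R$ on $E$. Then \emph{every $\Gamma\subset\Gamma_{m,R}$ has order $m$}. Indeed, by Taylor's theorem, on a piece of level $\ell$ each $f\in\Gamma$ is $C2^{-m\ell}$-close to one of $2^{C(\ell+1)}$ fixed polynomials. For each piece, and each of these polynomials that is this close to some member of $\Gamma$, we add one such member to $\Gamma_\ell$.

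\subsection{Large deviation estimates}

We use Bernstein's inequality \cite[Theorem 2.8.1]{Ver} in the following form. If $X_i$ are finitely many independent centred random variables with $\EE\exp(|X_i|/a_i)\le2$, then
\begin{equation}\label{eq:bernstein}
\PP\Big(\Big|\sum X_i\Big|>Ct\Big(\sum a_i^2\Big)^{1/2}\Big)\le Ce^{-t}\quad\text{for all }t\ge1\,.
\end{equation}
The same bound holds if the $X_i$ split into $O(1)$ classes, each consisting of independent variables. By (W2), this is the case conditionally on $\BB_{n-1}$ for variables $X_Q$, $Q\in\Q_n$, which are determined by $\BB_{n-1}$ and the values of $W_n$ within distance $O(2^{-n})$ of $Q$.

The next lemma is a variant of the argument in \cite{PR}, \cite{SS15} and \cite[Lemma 3.4]{SS18}.

\begin{lemma}\label{lem:dev}
Assume \emph{(W1)--(W3)}. Let $j\ge0$ and $a>\alpha$. Let $\rho$ be a signed measure of bounded support and $b\ge0$ a number, both $\BB_j$-measurable, such that
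\[
|\rho|(Q)\le b\,2^{-a(n-j)}\quad\text{for all }n\ge j,\ Q\in\Q_n\,.
\]
Then for $t\ge1$, with probability at least $1-Ce^{-t}$,
\[
\sup_{n\ge j}\Big|\int\mu_{j,n}\,d\rho-\rho(\R^d)\Big|\le Ct^2\big(\sqrt{b\|\rho\|}+b\big)\,.
\]
\end{lemma}

\begin{proof}
By the Jordan decomposition we may assume $\rho\ge0$. Let $Z_n=\int\mu_{j,n}\,d\rho$. For $n>j$ and $Q\in\Q_n$, put
\[
X_Q=\int_Q\mu_{j,n-1}(W_n-1)\,d\rho\,,\qquad a_Q=\int_Q\mu_{j,n-1}\,d\rho\,.
\]
Given $\BB_{n-1}$, the $X_Q$ are centred and $|X_Q|\le Ca_Q$. Moreover, $\sum a_Q=Z_{n-1}$ and $a_Q\le Cb2^{(\alpha-a)(n-j)}$. By \eqref{eq:bernstein}, outside an event of probability $Ce^{-t(n-j)}$,
\[
|Z_n-Z_{n-1}|\le Ct(n-j)2^{(\alpha-a)(n-j)/2}\sqrt{bZ_{n-1}}\,.
\]
This implies $|\sqrt{Z_n}-\sqrt{Z_{n-1}}|\le Ct(n-j)2^{(\alpha-a)(n-j)/2}\sqrt b$. Summing over $n$, we see that with probability at least $1-Ce^{-t}$ we have $|\sqrt{Z_n}-\sqrt{Z_j}|\le Ct\sqrt b$ for all $n\ge j$. As $Z_j=\|\rho\|$, the claim follows.
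\end{proof}

The following lemma is the only place where (W4) is needed.

\begin{lemma}\label{lem:sup}
Assume \emph{(W1)--(W4)}. Let $\alpha<s\le d$, $0\le i\le n$ and $\kappa,\e>0$. Let $\rho$ be a deterministic measure of bounded support with $\|\rho\|\le C2^{-si}$ and $\rho(B(y,r))\le Cr^s$ for all $y$ and $r\ge2^{-n}$. Then for $t\ge1$, with probability at least $1-Ce^{-t}$,
\[
\int\sup_{B(y,\kappa2^{-n})}\mu_{i,n}\,d\rho(y)\le C_{\kappa,\e}\,t^2\,2^{\e n}2^{-si}\,.
\]
\end{lemma}

\begin{proof}
Choose $L$ with $1+\e_L\le2^\e$. Let $\overline W_j(y)$ be the supremum of $W_j$ on the cube of $\Q_{j+L}$ containing $y$, and let $V_j=\overline W_j/\EE(\overline W_j|\BB_{j-1})$ for $j\ge1$. The denominator lies in $[1,2^\e]$, so the $V_j$ satisfy (W1)--(W3). With $n'=\max\{i,n-L\}$, we have
\[
\sup_Q\mu_{i,n}\le C2^{\e n}V_{i+1}(y)\cdots V_{n'}(y)\quad\text{for }y\in Q\in\Q_n\,.
\]
Let $\widetilde\rho$ be the measure which spreads the mass $\rho\{y:B(y,\kappa2^{-n})\cap Q\ne\varnothing\}$ uniformly over each $Q\in\Q_n$. The integral to be estimated is at most
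\[
\sum_{Q\in\Q_n}\widetilde\rho(Q)\sup_Q\mu_{i,n}\le C2^{\e n}\int V_{i+1}\cdots V_{n'}\,d\widetilde\rho\,.
\]
We have $\|\widetilde\rho\|\le C2^{-si}$ and, since $s\le d$, $\widetilde\rho(B(y,r))\le Cr^s$ for all $r>0$. Now apply Lemma \ref{lem:dev} to the weights $V_j$, starting at level $i$, with $a=s$ and $b=C2^{-si}$.
\end{proof}

\begin{rem}\label{rem:union}
We will take union bounds as follows. Suppose that for each $\ell\ge0$ we have $\exp(O(2^{\e\ell}))$ random variables $X$, each satisfying $\PP(X>Ct^4)\le C(\ell+1)e^{-t}$ for $t\ge1$. Put $t=u2^{\e\ell}$. The sum of all these probabilities tends to $0$ as $u\to\infty$. Hence all the variables satisfy $X\le K2^{4\e\ell}$, with one uniformly tight $K$.
\end{rem}

\section{H\"older continuity over infinite dimensional families}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $(\mu_n)$ be a regular SI-martingale of codimension $\alpha$, and let $\nu,\Gamma$ be as in Section \ref{subsec:families}. Suppose that for some $m>1$, $s>\alpha$ and $0<\gamma_0\le\theta<s-\alpha$ the following hold.
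\begin{enumerate}
\item[\emph{(A1)}] $\Gamma$ has order $m$.
\item[\emph{(A2)}] $\eta_f(B(y,r))\le Cr^s$ for all $f\in\Gamma$, $y\in\R^d$, $r>0$.
\item[\emph{(A3)}] There are $\BB_j$-measurable random variables $K_j\ge0$ satisfying $\EE(\exp(K_j/(j+2)^C)|\BB_{j-1})\le2$, such that
\[
\int_{f^{-1}(Q)\cap\{|f-g|\le\delta\}}|W_j\circ f-W_j\circ g|\,d\nu\le K_j\,2^{\theta(n-j)}(2^j\delta)^{\gamma_0}\,\eta_f(3Q)
\]
for all $f,g\in\Gamma$, $\delta>0$, $0\le j\le n$ and $Q\in\Q_n$.
\end{enumerate}
Put
\[
\gamma_*=\min\Big\{\Big(1-\frac1m\Big)\frac{s-\alpha}{2}\,,\ \gamma_0-\frac\theta m\Big\}\,.
\]
If $\nu$ is Ahlfors $s$-regular, $0<\gamma<\gamma_*$ and $\e>0$, then almost surely the following hold for all $f,g\in\Gamma$.
\begin{enumerate}
\item[\emph{(i)}] The limit $Y^f=\lim_nY_n^f$ exists, $|Y_n^f-Y^f|\le K2^{-\gamma n}$, and
\[
|Y^f-Y^g|\le K|f-g|_E^\gamma\,.
\]
\item[\emph{(ii)}] For every $P\in\cP_i$, $Y_n^f(P)$ converges uniformly in $f$ to a limit $Y^f(P)$. We have $Y_n^f(P)\le K2^{-(s-\alpha-\e)i}$ for $n\ge i$, and
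\[
|Y^f(P)-Y^g(P)|\le K2^{-(s-\alpha)i}|f-g|_P^\gamma\quad\text{if }|f-g|_P\le2^{-mi}\,.
\]
\end{enumerate}
Without Ahlfors regularity, \emph{(i)} holds for $0<\gamma<\gamma_*-N/m$. In particular, under \emph{(H1)}, \emph{(A2)} and \emph{(A3)}, it holds for all $0<\gamma<\min\{(s-\alpha)/2,\gamma_0\}$.
\end{thm}

Let us compare the hypotheses with those of \cite[Theorem 4.1]{SS18}. Condition (A1) is much weaker than (H1), and (A2) is (H2). The form $\eta_f=f\nu$ is the one used for the applications in \cite[Section 6]{SS18}. On the other hand, we ask more of the martingale, so our theorem does not formally contain theirs: (W2) is a slightly stronger form of spatial independence, (W3) and (A3) are scale invariant forms of (H3) and (H4), and (W4) is new. Note that (A3) concerns one weight at a time. For Lipschitz weights it holds with any $\gamma_0=\theta\le1$, which leads to \eqref{eq:new}. Allowing $\theta>\gamma_0$ accounts for tangencies, such as those between planes and spheres.

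The proof has three steps. We first count the pieces on which $f$ comes near the random measure. We then compare two fixed maps on one piece, changing one weight at a time. Finally, we join the local approximations $f_P$ along a chain of scales, so that a union bound is only ever taken over the sets $\Gamma_\ell$.

\subsection{Counting the relevant pieces}

Throughout this section,
\[
\sigma=s-\alpha\,,\quad\lambda=m\gamma_*\,,\quad C_2=(2^m+2)C_1+1\,,\quad\delta_\ell=C_22^{-m\ell}\,.
\]
Note that (A2) forces $s\le d$, and gives $\nu(P)\le C2^{-s\ell}$ for $P\in\cP_\ell$. Let $U_f(P)$ be the closed $C_22^{-\ell}$-neighbourhood of $f(P)$. These sets decrease when we pass to smaller pieces. For $U\subset\R^d$, define
\[
S_\ell(U)=2^{-s\ell}\sum_{j=0}^\ell\Big(\sup_U\mu_{j-1}\Big)\Big(\sup_U\mu_{j,\ell}\Big)\,.
\]
The $j$th term bounds the product $\mu_\ell$ with the factor $W_j$ left out. By (W3),
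\begin{equation}\label{eq:S}
c\,2^{-s\ell}\sup_U\mu_\ell\le S_\ell(U)\le C(\ell+1)2^{-\sigma\ell}\,.
\end{equation}

For $P\in\cP_i$ and $n\ge i$, let $\cG_n^f(P)$ be the set of pieces $P'\in\cP_n$ inside $P$ such that the pieces of levels $i,\ldots,n$ containing $P'$ are all good for $f$. Under (A1) this is simply the set of all $P'\in\cP_n$ inside $P$. The extra generality will be used for convex curves.

\begin{prop}\label{prop:count}
Assume \emph{(W1)--(W4)} and \emph{(A2)} with $s>\alpha$, and that $\nu$ is Ahlfors $s$-regular. For each $\e>0$, almost surely, for all $f\in\Gamma$, $i\le n$ and $P\in\cP_i$,
\begin{align}
\sum_{P'\in\cG_n^f(P)}\ \sup_{U_f(P')}\mu_{i,n}&\le K2^{\e n}2^{s(n-i)}\,,\label{eq:count1}\\
\sum_{P'\in\cG_n^f(P)}S_n(U_f(P'))&\le K2^{\e n}2^{-\sigma i}\,.\label{eq:count2}
\end{align}
\end{prop}

\begin{proof}
As $\e$ is arbitrary, it is enough to obtain the bounds with $O(\e)$ in place of $\e$. Pick a point $x_{P'}$ in each piece $P'$.

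Suppose first that $n\le mi+1$. For $p\in\Gamma_i$, let $\rho$ give mass $2^{-sn}$ to $p(x_{P'})$ for each $P'\in\cP_n$ inside $P$. The balls $B(x_{P'},2^{-n})$ have bounded overlap and $\nu$-measure at least $c2^{-sn}$. Since $p$ is Lipschitz, for $r\ge2^{-n}$ we get
\[
\rho(B(y,r))\le C\eta_p(B(y,Cr))\le Cr^s\,.
\]
The support of $\rho$ has diameter $O(2^{-i})$, so $\|\rho\|\le C2^{-si}$. Fix a large $\kappa$. By Lemma \ref{lem:sup} and Remark \ref{rem:union}, for all such $i,n,P,p$,
\[
\sum_{P'\in\cP_n,\,P'\subset P}\ \sup_{B(p(x_{P'}),\kappa2^{-n})}\mu_{i,n}\le K2^{5\e n}2^{s(n-i)}\,.
\]
If $P$ is good for $f$, then $|f-f_P|_P\le2C_12^{-n}$, and so $U_f(P')\subset B(f_P(x_{P'}),\kappa2^{-n})$. If $P$ is bad, $\cG_n^f(P)$ is empty. This proves \eqref{eq:count1} for $n\le mi+1$.

For general $n$, let $i_0=i$ and $i_{h+1}=\min\{n,\lfloor mi_h\rfloor+1\}$, stopping on reaching $n$. There are $O(\log(n+2))$ steps, and $\sum_hi_h=O(n)$. If $P'_h\in\cP_{i_h}$ contains $P'$, then
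\[
\sup_{U_f(P')}\mu_{i,n}\le\prod_h\ \sup_{U_f(P'_{h+1})}\mu_{i_h,i_{h+1}}\,.
\]
We sum one level at a time, starting from the finest, and use the case already proved. The result is at most $K^{O(\log(n+2))}2^{O(\e n)}2^{s(n-i)}$. The first factor is a random power of $n+2$, so \eqref{eq:count1} follows.

To prove \eqref{eq:count2}, we treat each $j$ in the definition of $S_n$ separately. If $j\le i$, the $j$th product is at most $C2^{\alpha i}\sup_{U_f(P')}\mu_{i,n}$, and \eqref{eq:count1} applies. If $j>i$, it is at most
\[
C2^{\alpha i}\sup_{U_f(P'')}\mu_{i,j-1}\ \sup_{U_f(P')}\mu_{j,n}\,,
\]
where $P''\in\cP_{j-1}$ contains $P'$. Apply \eqref{eq:count1} inside each of the at most $2^N$ children of $P''$, and then to the sum over $P''$. In both cases the total is at most $K2^{2\e n}2^{\alpha i}2^{s(n-i)}$. Multiplying by $2^{-sn}$ and summing over $j$ finishes the proof.
\end{proof}

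\subsection{The estimate on one piece}

We will use the telescoping identity
\begin{equation}\label{eq:tele}
\mu_n(y)-\mu_n(y')=\sum_{j=0}^n\mu_{j-1}(y')\big(W_j(y)-W_j(y')\big)\mu_{j,n}(y)\,.
\end{equation}
Let $P\in\cP_\ell$, let $p,q\in\Gamma$ satisfy $|p-q|_P\le\delta_\ell$, and put $S=S_\ell(p(P)\cup q(P))$. Since $\gamma_0\le\theta$ and $\lambda\le m\gamma_0-\theta$, for $j\le\ell\le n$ we have
\[
2^{\theta(n-j)}(2^j\delta_\ell)^{\gamma_0}\le C2^{-\lambda\ell}2^{\theta(n-\ell)}\,.
\]
Hence \eqref{eq:tele}, (A2) and (A3) give, for $n\ge\ell$ and $Q\in\Q_n$,
\begin{equation}\label{eq:coarse}
\int_{P\cap p^{-1}(Q)}|\mu_\ell\circ p-\mu_\ell\circ q|\,d\nu\le C\Big(\max_{j\le\ell}K_j\Big)S\,2^{-\lambda\ell}\,2^{-(s-\theta)(n-\ell)}\,.
\end{equation}
This holds for all such $p,q$ at once. The next proposition concerns a fixed pair.

\begin{prop}\label{prop:local}
Assume \emph{(W1)--(W4)}, \emph{(A2)} and \emph{(A3)}. Let $P,p,q,S$ be as above, $\e>0$ and $t\ge1$. Write $X\lessapprox X'$ for $X\le C_\e t^42^{\e\ell}X'$. Then, with probability at least $1-C(\ell+1)e^{-t}$,
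\begin{align}
Y_n^p(P)&\lessapprox S&&\text{for all }n\ge\ell\,,\label{eq:a}\\
|Y_n^p(P)-Y_{n'}^p(P)|&\lessapprox2^{-\lambda\ell}S&&\text{for all }n,n'\ge\lfloor m\ell\rfloor\,,\label{eq:b}\\
|Y_n^p(P)-Y_n^q(P)|&\lessapprox2^{-\lambda\ell}S&&\text{for all }n\ge\ell\,.\label{eq:c}
\end{align}
\end{prop}

\begin{proof}
Let $J=\lfloor m\ell\rfloor$. In the course of the proof we discard $O(\ell+1)$ events, each of probability $O(e^{-t})$. First, by Markov's inequality we may assume $K_j\le t(j+2)^C$ for all $j\le J$.

Apply Lemma \ref{lem:dev} at level $\ell$ to the measure $\mu_\ell\cdot p(\nu|_P)$, with $a=s$. By \eqref{eq:S} and (A2), both $b$ and the total mass are $O(S)$. This gives $Y_n^p(P)\le Ct^2S$, and hence \eqref{eq:a}.

Next, apply the lemma at level $J$ to $\mu_J\cdot p(\nu|_P)$. The total mass is at most $Ct^2S$, and by (W3) we can take $a=s$ and $b=CS2^{-\sigma(J-\ell)}$. Since $\lambda\le(m-1)\sigma/2$, we obtain \eqref{eq:b}. The same holds for $q$, so it remains to prove \eqref{eq:c} for $\ell\le n\le J$.

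Define signed measures, the $j$th of which is $\BB_j$-measurable, by
\begin{align*}
\rho_\ell&=p\big((\mu_\ell\circ p-\mu_\ell\circ q)\,\nu|_P\big)\,,\\
\rho_j&=p\big((\mu_{j-1}\circ q)(W_j\circ p-W_j\circ q)\,\nu|_P\big)\qquad(\ell<j\le J)\,.
\end{align*}
By \eqref{eq:tele},
\begin{equation}\label{eq:decomp}
Y_n^p(P)-Y_n^q(P)=\sum_{j=\ell}^n\int\mu_{j,n}\,d\rho_j\,.
\end{equation}
The measure $\rho_\ell$ is carried by $O(1)$ cubes of $\Q_\ell$. By \eqref{eq:coarse} and Lemma \ref{lem:dev} with $a=s-\theta>\alpha$, the term $j=\ell$ is $\lessapprox2^{-\lambda\ell}S$ in absolute value.

Now let $\ell<j\le J$, and put $\tau_j=(2^j\delta_\ell)^{\gamma_0}$. Consider the cubes $Q\in\Q_j$ that meet $p(P)$, and let $Q^*$ be the closed $\delta_\ell$-neighbourhood of $Q$. Note that $\delta_\ell\le C_22^{-j}$. If $x\in P\cap p^{-1}(Q)$, then $q(x)\in Q^*\cap q(P)$. Thus \eqref{eq:S} and (A3) yield
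\[
|\rho_j|(Q)\le K_jb_Q\,,\quad\text{where }b_Q=C2^{s\ell}S\tau_j\,\eta_p(3Q)\sup_{Q^*}\mu_{\ell,j-1}\,.
\]
The numbers $b_Q$ are $\BB_{j-1}$-measurable, and
\begin{equation}\label{eq:bQ}
\max_Qb_Q\le CS\tau_j2^{-\sigma(j-\ell)}\,,\qquad\sum_Qb_Q\le Ct^22^{\e\ell}S\tau_j\,.
\end{equation}
The first bound follows from (W3) and (A2). The second is Lemma \ref{lem:sup}, with $\e/m$ in place of $\e$, applied to the restriction of $\eta_p$ to the union of the cubes $3Q$. This union has diameter $O(2^{-\ell})$.

Given $\BB_{j-1}$, the variable $\rho_j(Q)$ depends only on $W_j|_{Q^*}$. It is centred, because $W_j(p(x))$ and $W_j(q(x))$ both have conditional mean $1$. So \eqref{eq:bernstein} applies with $a_Q=(j+2)^Cb_Q$, and by \eqref{eq:bQ},
\[
|\rho_j(\R^d)|\le Ct^2(j+2)^C2^{\e\ell/2}S\tau_j2^{-\sigma(j-\ell)/2}\,.
\]
Furthermore, (W3), (A2) and (A3) show that $\rho_j$ satisfies the hypothesis of Lemma \ref{lem:dev} with $a=s-\theta$ and $b=CK_jS\tau_j2^{-\sigma(j-\ell)}$. Since $\|\rho_j\|\le K_j\sum b_Q$, we conclude that
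\[
\sup_{n\ge j}\Big|\int\mu_{j,n}\,d\rho_j\Big|\le Ct^4(j+2)^C2^{\e\ell/2}S\,\tau_j2^{-\sigma(j-\ell)/2}\,.
\]
The logarithm of $\tau_j2^{-\sigma(j-\ell)/2}$ is affine in $j\in[\ell,m\ell]$. At the two endpoints this quantity equals $C2^{-(m-1)\gamma_0\ell}$ and $C2^{-(m-1)\sigma\ell/2}$, and both are at most $C2^{-\lambda\ell}$. Summing over $j$ in \eqref{eq:decomp} proves \eqref{eq:c}.
\end{proof}

\subsection{Chaining}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\nu$ is Ahlfors regular. We may take $\e$ so small that $2\e<\lambda-m\gamma$. Use Remark \ref{rem:union} with a small multiple of $\e$. Almost surely, $K_j\le K2^{\e j}$ for all $j$, and \eqref{eq:a}--\eqref{eq:c} hold with $K2^{\e\ell}$ as the implicit factor, for all $\ell$, all $P\in\cP_\ell$, and all $p,q\in\Gamma_\ell$ with $|p-q|_P\le\delta_\ell$. We fix a realization for which this and Proposition \ref{prop:count} hold. The rest of the argument is deterministic.

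Fix $f\in\Gamma$ and $P\in\cP_i$. For $i\le\ell\le n$, define
\[
Y_{n,\ell}^f=\sum_{P'\in\cP_\ell,\,P'\subset P}Y_n^{f_{P'}}(P')\,.
\]
Let $P'\in\cP_\ell$, $\ell>i$, have parent $P''$. The maps $f_{P'}$ and $f_{P''}$ belong to $\Gamma_\ell$, are $\delta_\ell$-close on $P'$, and send $P'$ into $U_f(P')$. By \eqref{eq:c} and \eqref{eq:count2},
\begin{equation}\label{eq:link}
|Y_{n,\ell}^f-Y_{n,\ell-1}^f|\le K2^{(\e-\lambda)\ell}\sum_{P'}S_\ell(U_f(P'))\le K2^{-\sigma i}2^{-m\gamma\ell}\,.
\end{equation}
For $P'\in\cP_n$ we use \eqref{eq:coarse} with $p=f$, $q=f_{P'}$ and $\ell=n$, summed over the $O(1)$ cubes of $\Q_n$ that meet $f(P')$. Together with \eqref{eq:count2}, this gives $|Y_n^f(P)-Y_{n,n}^f|\le K2^{-\sigma i}2^{-m\gamma n}$. Adding up,
\begin{equation}\label{eq:chain}
|Y_n^f(P)-Y_{n,\ell}^f|\le K2^{-\sigma i}2^{-m\gamma\ell}\quad\text{for }i\le\ell\le n\,.
\end{equation}

We draw three conclusions. First, \eqref{eq:chain} with $\ell=i$, \eqref{eq:a} and \eqref{eq:S} give the bound for $Y_n^f(P)$ in (ii), with $2\e$ in place of $\e$.

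Second, if $\ell\ge i$ and $n,n'\ge m\ell$, then \eqref{eq:b} and \eqref{eq:count2} bound $|Y_{n,\ell}^f-Y_{n',\ell}^f|$ by the right-hand side of \eqref{eq:chain}. Hence
\[
|Y_n^f(P)-Y_{n'}^f(P)|\le K2^{-\sigma i}2^{-m\gamma\ell}\,.
\]
So $Y_n^f(P)$ converges uniformly in $f$. For $i=0$, the choice $\ell=\lfloor n/m\rfloor$ gives the rate $K2^{-\gamma n}$.

Third, suppose that $|f-g|_P\le2^{-m\ell}$ with $\ell\ge i$. On each $P'\in\cP_\ell$ inside $P$, the maps $f_{P'}$ and $g_{P'}$ are $\delta_\ell$-close and take values in $U_f(P')$. As in \eqref{eq:link}, we get $|Y_{n,\ell}^f-Y_{n,\ell}^g|\le K2^{-\sigma i}2^{-m\gamma\ell}$. Using \eqref{eq:chain} for $f$ and $g$, letting $n\to\infty$, and taking $\ell$ as large as possible, we obtain the last claim in (ii).

Part (i) follows by summing over the finitely many $P\in\cP_0$. When $|f-g|_E>1$, we use instead that $Y^f\le K$.

If $\nu$ is not Ahlfors regular, we take $i=0$ and replace \eqref{eq:count2} by the bound $\sum_{P'\in\cP_\ell}S_\ell(U_f(P'))\le C2^{N\ell}$, which follows from \eqref{eq:S}. The argument then works whenever $m\gamma<\lambda-N$. Under (H1) we may take $m$ arbitrarily large, which gives the final assertion.
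\end{proof}

The convergence survives if a small number of pieces are bad.

\begin{thm}\label{thm:bad}
In Theorem \ref{thm:main}, let $\nu$ be Ahlfors $s$-regular and $\gamma_*>0$. Instead of \emph{(A1)}, assume that for some $\xi\in[0,s-\alpha)$ each $f\in\Gamma$ has at most $C2^{\xi\ell}$ bad pieces of level $\ell$, for all $\ell$. Then there is $\gamma=\gamma(m,\gamma_*,s-\alpha-\xi)>0$ such that, almost surely,
\[
|Y_n^f-Y_{n'}^f|\le K2^{-\gamma n}\quad\text{for all }f\in\Gamma,\ n'\ge n\,.
\]
\end{thm}

\begin{proof}
Each good $P'\in\cP_\ell$ lies in $\cG_\ell^f(P)$ for some $P\in\cP_i$, $i\le\ell$, such that either $i=0$ or the parent of $P$ is bad. There are $O(2^{\xi i})$ such $P$ of level $i$. By \eqref{eq:count2},
\[
\sum_{P'\in\cP_\ell\text{ good}}S_\ell(U_f(P'))\le K2^{\e\ell}\sum_{i\ge0}2^{(\xi-\sigma)i}\le K2^{\e\ell}\,.
\]
For bad $P'\in\cP_\ell$, let $f_{P'}$ be any element of $\Gamma_\ell$. Now repeat the previous proof with $i=0$, up to the second conclusion. At level $\ell$, the terms that involve only good pieces contribute at most $K2^{(2\e-\lambda)\ell}$, as before. There are $O(2^{\xi\ell})$ other terms, and each is at most $K2^{(2\e-\sigma)\ell}$. This follows from \eqref{eq:a} and \eqref{eq:S} and, in the last link of the chain, from the trivial bound $Y_n^f(P')\le C2^{-\sigma n}$ for $P'\in\cP_n$. Thus any $\gamma>0$ with $m\gamma<\min\{\lambda,\sigma-\xi\}$ works.
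\end{proof}

\section{Classes of regular SI-martingales}\label{sec:examples}

\subsection{Percolation and cut-outs}

Let $0<\alpha<d$. In \textbf{fractal percolation}, $W_0=\mathbf 1_{[0,1)^d}$. On each cube of $\Q_n$, $n\ge1$, the weight $W_n$ equals $2^\alpha$ with probability $2^{-\alpha}$ and $0$ otherwise, all choices being independent. Conditions (W1)--(W4) are immediate. The limit set is $A=\bigcap_n\supp\mu_n$.

For cut-outs, it will be useful to let the intensity depend on the scale. Let $\alpha_j\in[0,\alpha]$; unless otherwise stated, $\alpha_j=\alpha$. For $j\ge1$, the balls of \textbf{generation} $j$ are open balls with centre $y$ and radius $r\in[2^{-j-1},2^{-j})$, forming a Poisson process of intensity $\alpha_jc_dr^{-d-1}\,dy\,dr$, where $1/c_d$ is the volume of the unit ball. Different generations are independent. Let $H_j$ be the complement of the union of these balls, so that $\PP(y\in H_j)=2^{-\alpha_j}$. Let $H_0$ be the closed unit ball, and $A=\bigcap_{j\ge0}H_j$. The \textbf{ball cut-out} martingale of \cite{SS18} has weights
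\[
W_0=\mathbf 1_{H_0}\,,\qquad W_j=2^{\alpha_j}\mathbf 1_{H_j}\,.
\]

Now fix a small $h>0$, put $h_j=h(j+2)^{-2}2^{-j}$, and let
\begin{align*}
\phi_j^-(y)&=\min\{1,\dist(y,\R^d\setminus H_j)/h_j\}\,,\\
\phi_j^+(y)&=\max\{0,1-\dist(y,H_j)/h_j\}\,.
\end{align*}
The \textbf{soft cut-outs} $\mu_n^\pm$ have weights $W_0^\pm=\phi_0^\pm$ and $W_j^\pm=\phi_j^\pm/\EE\phi_j^\pm(0)$ for $j\ge1$. Note that $\mu_\infty^-$ is supported on $A$.

\begin{lemma}\label{lem:cutout}
Let $(\mu_n)$ be the ball cut-out martingale.
\begin{enumerate}
\item[\emph{(i)}] $(\mu_n)$ and $(\mu_n^\pm)$ are regular SI-martingales of codimension $\alpha$, with constants independent of the sequence $(\alpha_j)$.
\item[\emph{(ii)}] $(1-Ch)\mu_n^-\le\mu_n\le(1+Ch)\mu_n^+$, with $C$ independent of $h$.
\item[\emph{(iii)}] Almost surely on $\mu_\infty\ne0$, there is a small rational $h$ with $\mu_\infty^-\ne0$.
\item[\emph{(iv)}] If $\alpha_j\to\alpha$, then $\overline{\dim}_BA\le d-\alpha$ almost surely.
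\end{enumerate}
\end{lemma}

\begin{proof}
The probability that a sphere of generation $j$ passes within distance $\delta$ of a given point is $O(2^j\delta)$. If none passes within $h_j$ of $y$, then $\phi_j^\pm(y)=\mathbf 1_{H_j}(y)$. Hence
\[
\EE\phi_j^\pm(0)=2^{-\alpha_j}\big(1+O(h(j+2)^{-2})\big)\,.
\]
Since $\phi_j^-\le\mathbf 1_{H_j}\le\phi_j^+\le1$, this gives (ii) and (W3). Conditions (W1) and (W2) follow from the translation invariance and independence properties of the Poisson process.

Let $Q\in\Q_{j+L}$. The oscillation of $\phi_j^\pm$ on $Q$ is at most $\min\{1,\diam Q/h_j\}$, and it vanishes outside an event of probability $O(2^j(h_j+\diam Q))$. So its expectation is $O(2^{-L})$. The same is true for $\mathbf 1_{H_j}$, and (W4) follows.

The nonnegative function $\mu_n-(1-Ch)\mu_n^-$ has expected integral $O(h)$. By Fatou's lemma, $\EE(\|\mu_\infty\|\mathbf 1[\mu_\infty^-=0])=O(h)$, which implies (iii).

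Finally, a cube of $\Q_n$ meets $A$ with probability at most $\prod_{j=1}^{n-L}(2^{-\alpha_j}+C2^{-L})$. As $L$ is arbitrary, the expected number of such cubes is $O_\e(2^{(d-\alpha+\e)n})$. Markov's inequality and the Borel--Cantelli lemma give (iv).
\end{proof}

In all these examples the limit measure is nonzero with positive probability, by \cite[Remark 3.7]{SS18}.

\subsection{Verification of the one-step condition}

\begin{lemma}\label{lem:A3}
The estimate in \emph{(A3)} holds in each of the following cases. In \emph{(ii)} and \emph{(iii)}, $\nu$ is Lebesgue measure on a cube $E\subset\R^k$.
\begin{enumerate}
\item[\emph{(i)}] For soft cut-outs and arbitrary $\nu,\Gamma$, with any $\gamma_0=\theta\le1$.
\item[\emph{(ii)}] For fractal percolation and the maps $f=(f_1,\ldots,f_d)\in\Gamma_{m,R}$ such that $|\nabla f_a|\ge1/R$ for all $a$, with any $\gamma_0=\theta\le1$.
\item[\emph{(iii)}] For the ball cut-out and a bounded family of affine isometric embeddings, with any $\gamma_0\le\min\{1,k/2\}$ and $\theta=2\gamma_0$.
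\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weight $W_j^\pm$ is bounded and has Lipschitz constant $O((j+2)^22^j)$. So we can take $K_j=C(j+2)^2$.

In the other two cases we may assume that $Q\in\Q_n$ meets $f(E)$. Then $\eta_f(3Q)\ge c2^{-kn}$, and $f^{-1}(Q)$ has diameter $O(2^{-n})$.

(ii) We may assume $\delta\le2^{-n}$. The integrand vanishes unless $f(x)$ is within $\delta$ of one of $O(1)$ hyperplanes $\{y_a=\text{const}\}$. By the equicontinuity of $\nabla f$, we can cover $f^{-1}(Q)$ by $O(1)$ subcubes of $E$ of side at most $2^{-n}$, on each of which some partial derivative of $f_a$ is bounded away from zero. By Fubini's theorem, the integral is at most $C2^{-kn}(2^n\delta)\le C2^{-kn}(2^n\delta)^{\gamma_0}$, as required.

(iii) We may assume $\delta\le2^{-j}$. Consider the cubes of $\Q_j$ that meet the bounded set $\bigcup_ff(E)$, and let $M_j$ be the largest number of balls of generation $j$ within distance $2^{-j}$ of one of them. For $j=0$, the only ball is $H_0$. For $j\ge1$, $M_j$ is a maximum of $O(2^{dj})$ Poisson variables of bounded mean, so $\EE e^{M_j}\le C2^{dj}$. By Jensen's inequality, $K_j=C(M_j+1)$ satisfies the moment condition.

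The integrand vanishes unless $f(x)$ is within $\delta$ of one of at most $M_j$ spheres of radius at most $2^{-j}$. For each sphere, this forces $\big||x-x_0|^2-b\big|\le C2^{-j}\delta$, for some $x_0\in\R^k$ and $b\in\R$. If $k=1$, these $x$ form a set of length $O((2^{-j}\delta)^{1/2})$. If $k\ge2$, they form a set of area $O(2^{-j}\delta)$ once the last $k-2$ coordinates are fixed. In both cases, the part inside $f^{-1}(Q)$ has measure at most
\[
C2^{-kn}\min\big\{1,2^{2(n-j)}2^j\delta\big\}^{\min\{1,k/2\}}\le C2^{-kn}2^{2\gamma_0(n-j)}(2^j\delta)^{\gamma_0}\,.\qedhere
\]
\end{proof}

\section{Affine intersections and optimality}\label{sec:sharp}

In this section $k$ is an integer, $0<\alpha<k<d$, and $\sigma=k-\alpha$. Let $\mu$ be a nonzero finite measure on a set of Hausdorff dimension at most $d-\alpha$. Its $(d-\alpha+\e/2)$-energy, which is a multiple of $\int|\xi|^{\e/2-\alpha}|\widehat\mu(\xi)|^2\,d\xi$, is infinite (see \cite[Chapters 2 and 3]{Mat}). Hence, for each small $\e>0$, there are arbitrarily large powers of two $T$ such that
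\begin{equation}\label{eq:energy}
\int_{T\le|\xi|\le2T}|\widehat\mu(\xi)|^2\,d\xi\ge T^{\alpha-\e}\,.
\end{equation}

\subsection{Affine planes}

\begin{thm}\label{thm:affine}
For the ball cut-out, almost surely $Y_n^V=\int_V\mu_n\,d\mathcal H^k$ converges uniformly over all affine $k$-planes $V$. The limit is H\"older in $V$ with every exponent smaller than $\min\{1,(k-\alpha)/2\}$ and, if $\mu_\infty\ne0$, with no exponent larger than this.

For fractal percolation, the convergence and the H\"older bound hold on any compact set of $k$-planes, none of which is parallel to a coordinate hyperplane.
\end{thm}

\begin{proof}
Parametrize the planes near $\supp\mu_0$ by isometric embeddings of a large cube. This family satisfies (H1) and (A2) with $s=k$. Two planes at distance $\delta$ have parametrizations at distance $O(\delta)$. The positive statements follow from Theorem \ref{thm:main} and Lemma \ref{lem:A3}, on letting $\gamma_0\uparrow\min\{1,\sigma/2\}$. Note that $\theta\le2\gamma_0<\sigma$.

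Now let $\mu_\infty\neq0$ be the ball cut-out measure, and suppose that the limit $Y^V$ is $\gamma$-H\"older. By uniform convergence, the orthogonal projection of $\mu_\infty$ onto a $(d-k)$-dimensional subspace $W$ has density $z\mapsto Y^{W^\perp+z}$. It is not constant, so $\gamma\le1$. These densities are supported in the unit ball, so they are uniformly bounded in the Sobolev space $H^{\gamma'}$ for each $\gamma'<\gamma$. Their Fourier transforms are the restrictions $\widehat\mu_\infty|_W$. Integrating over $W$ yields $\int|\xi|^{2\gamma'-k}|\widehat\mu_\infty(\xi)|^2\,d\xi<\infty$. By Lemma \ref{lem:cutout}(iv) and \eqref{eq:energy}, $2\gamma'\le k-\alpha$.
\end{proof}

We have not determined what happens at the critical exponent, and we do not claim optimality for fractal percolation.

\subsection{Smooth surfaces}

Next we show that the factor $1-1/m$ is needed. The proof uses the local upper bound of Theorem \ref{thm:main}(ii) to turn an $L^2$ lower bound into an $L^1$ lower bound.

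\begin{thm}\label{thm:sharp}
Let $\nu$ be Lebesgue measure on $[0,1]^k$, let $m>1$, and let $R$ be large. For the soft cut-out $(\mu_n^-)$, almost surely on $\mu_\infty^-\ne0$, the supremum of the H\"older exponents of $f\mapsto Y^f$ on $\Gamma_{m,R}$ equals
\[
\gamma_*=\Big(1-\frac1m\Big)\min\Big\{1,\frac{k-\alpha}2\Big\}\,.
\]
\end{thm}

\begin{proof}
Every $\gamma<\gamma_*$ is a H\"older exponent, by Theorem \ref{thm:main} and Lemma \ref{lem:A3}(i) with $\gamma_0=\theta=\min\{1,\sigma/2\}$. Suppose that $\gamma'$ is a H\"older exponent, and write $\mu=\mu_\infty^-$.

Identify $\R^k$ with the span of the first $k$ coordinate vectors of $\R^d$. Fix a nonzero smooth function $0\le\chi\le1$ with compact support in $(0,1)^k$. Let $r=2^{-i}$ and $\delta=r^m$. Let $P=x_P+[0,r)^k$ range over the $r^{-k}$ dyadic subcubes of $[0,1)^k$ of side $r$. For a set $I$ of such cubes, an orthogonal map $O$ and $z\in\R^d$, define
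\[
f_I(x)=z+O\Big(x+\delta\sum_{P\in I}\chi\big((x-x_P)/r\big)e_d\Big)\,.
\]
For $z$ outside a fixed ball, the image of $f_I$ misses $H_0$, so $Y^{f_I}=0$. For $z$ inside that ball, $f_I\in\Gamma_{m,R}$ if $R$ is large.

Put $Z_P=Z_P(O,z)=Y^{f_{\{P\}}}-Y^{f_\varnothing}$. Then $Y^{f_I}-Y^{f_\varnothing}=\sum_{P\in I}Z_P$. Choosing $I$ according to the signs of the $Z_P$ gives $\sum_P|Z_P|\le K\delta^{\gamma'}$. Also, $|Z_P|\le Kr^\sigma\delta^\gamma$ by Theorem \ref{thm:main}(ii). Integrating against Haar measure in $O$, we get
\begin{equation}\label{eq:upper}
\Sigma:=\sum_P\iint Z_P^2\,dz\,dO\le Kr^\sigma\delta^{\gamma+\gamma'}\,.
\end{equation}

We now bound $\Sigma$ from below. By uniform convergence, the Fourier transform of $Z_P(O,\cdot)$ at $\xi$ has modulus
\[
|\widehat\mu(\xi)|\,r^k\,\Big|\int_{[0,1]^k}e^{2\pi\mathrm{i} r\zeta'\cdot x}\big(e^{2\pi\mathrm{i}\delta\zeta_d\chi(x)}-1\big)\,dx\Big|\,,
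\]
where $\zeta=O^{-1}\xi$ and $\zeta'$ consists of its first $k$ coordinates. There is $c_0>0$ such that the last factor is at least $c\delta|\zeta_d|$ whenever $r|\zeta'|\le c_0$ and $\delta|\zeta_d|\le c_0$. If $1/r\le|\xi|\le c_0/\delta$, the set of $O$ for which $r|\zeta'|\le c_0$ and $|\zeta_d|\ge c|\xi|$ has measure at least $c(r|\xi|)^{-k}$. Plancherel's theorem and summation over $P$ now give
\[
\Sigma\ge c\,\delta^2\int_{1/r\le|\xi|\le c_0/\delta}|\xi|^{2-k}|\widehat\mu(\xi)|^2\,d\xi\,.
\]

Let $T$ be large and satisfy \eqref{eq:energy}. If $\sigma\le2$, take the largest $r$ with $\delta\le c_0/(2T)$. If $\sigma>2$, take $r=1/T$. Since $m>1$, in both cases the domain of integration contains $\{T\le|\xi|\le2T\}$. Therefore
\[
\Sigma\ge c\,\delta^2T^{2-\sigma-\e}\ge c\,r^\sigma(\delta/r)^{\min\{2,\sigma\}}\delta^\e=c\,r^\sigma\delta^{2\gamma_*+\e}\,.
\]
Comparing with \eqref{eq:upper} as $T\to\infty$, we find $\gamma+\gamma'\le2\gamma_*+\e$. Letting $\gamma\uparrow\gamma_*$ and $\e\downarrow0$ shows that $\gamma'\le\gamma_*$.
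\end{proof}

\begin{rem}\label{rem:frostman}
Ahlfors regularity cannot be dropped when $m$ is close to $1$. Let $\alpha<s<d$ and $1<m<m'<m''<d/s$. For $r_i\downarrow0$ fast enough, the set
\[
E=\Big([0,1]\cap\bigcap_i\{x:\dist(x,r_i\Z)\le r_i^{m''}\}\Big)^d
\]
has Hausdorff dimension at least $d/m''>s$, see \cite[Example 4.7]{Fal}. Thus it carries a nonzero measure $\nu$ with $\nu(B(x,r))\le Cr^s$.

A given ball of radius $r_i^{m'}/2$ contains a Poisson number of removed balls of radius larger than $\sqrt d\,r_i^{m''}$, with mean at least $cr_i^{-d(m''-m')}$. By the Borel--Cantelli lemma, almost surely for large $i$, every ball of radius $r_i^{m'}$ in a fixed bounded region contains such a removed ball. Given $z$, we can therefore use bump functions at scale $r_i$ to move each cluster of $E+z$ into a removed ball. This changes $x\mapsto x+z$ by $O(r_i^{m'-m})$ in $C^m$, and the new map $f$ has $Y^f=0$ for $(\mu_n^-)$. If conclusion (i) of Theorem \ref{thm:main} held on $\Gamma_{m,R}$ for a large $R$, we would get $Y^{\mathrm{id}+z}=0$ for all $z$. But it would also give $\int Y^{\mathrm{id}+z}\,dz=\|\nu\|\|\mu_\infty^-\|$, which is positive with positive probability.
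\end{rem}

\section{Smooth projections, slices and sumsets}\label{sec:proj}

By a \textbf{smooth projection} we mean a map $F$ from a neighbourhood of $\supp\mu_0$ to $\R^{d-k}$ which is $C^m$ for some $m>1$ and has surjective derivative everywhere.

\begin{thm}\label{thm:proj}
Let $k$ be an integer and $0<\alpha<k<d$. Almost surely, the following hold for all smooth projections $F$ simultaneously.
\begin{enumerate}
\item[\emph{(i)}] For soft cut-outs, $F\mu_\infty^\pm$ has a H\"older continuous density. The same holds for fractal percolation, provided $\ker DF(y)$ is never contained in a coordinate hyperplane.
\item[\emph{(ii)}] For the ball cut-out and for fractal percolation, $\overline{\dim}_B(A\cap F^{-1}(z))\le k-\alpha$ for all $z$.
\item[\emph{(iii)}] For the ball cut-out, $F\mu_\infty$ has a bounded density. If $\mu_\infty\ne0$, then $\dim_H(A\cap F^{-1}(z))=k-\alpha$ for all $z$ in a nonempty open set.
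\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu$ be Lebesgue measure on $[0,1]^k$. We use the results of Section \ref{sec:main} for the families $\Gamma_{m,R}$, and for their subfamilies from Lemma \ref{lem:A3}(ii), with $m\in(1,2)$, $R$, $h$ and $\e$ rational. Only countably many events are involved.

By the inverse function theorem, $\supp\mu_0$ is covered by the interiors of the images of finitely many $C^m$ embeddings $\Phi\colon[0,1]^k\times D\to\R^d$, where $D\subset\R^{d-k}$ is a cube and $F(\Phi(x,z))=z$. For some $R$, the maps $f_z=\Phi(\cdot,z)$ lie in $\Gamma_{m,R}$, and $|f_z-f_{z'}|\le R|z-z'|$. Under the condition on $\ker DF$, they lie in the subfamily as well.

(i) Let $\chi$ be the member of a smooth partition of unity associated with $\Phi$. The function $\psi=(\chi\circ\Phi)|\det D\Phi|$ is $(m-1)$-H\"older and vanishes near the boundary of its domain. For each $i$, the density of $F(\chi\mu_n)$ at $z\in D$ is
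\[
\Psi_n(z)=\int\psi(x,z)\mu_n(f_z(x))\,dx=\sum_{P\in\cP_i}\psi(x_P,z)Y_n^{f_z}(P)+O\big(K2^{-(m-1)i}\big)\,,
\]
where $x_P\in P$. By Theorem \ref{thm:main}(ii), $\Psi_n$ converges uniformly to a density $\Psi$ of $F(\chi\mu_\infty)$. Moreover, if $R|z-z'|\le2^{-mi}$, then
\[
|\Psi(z)-\Psi(z')|\le K\big(2^{ki}|z-z'|^\gamma+|z-z'|^{m-1}+2^{-(m-1)i}\big)\,.
\]
Taking $2^{-i}$ to be a small positive power of $|z-z'|$ shows that $\Psi$ is H\"older.

(ii) If $P\in\cP_n$ and $f_z(P)$ meets $A$, then $\sup_{U_{f_z}(P)}\mu_{0,n}=2^{\alpha n}$. By \eqref{eq:count1}, which does not require (A3), there are at most $K2^{(k-\alpha+\e)n}$ such pieces.

(iii) The first claim follows from (i) and Lemma \ref{lem:cutout}(ii), with $h$ so small that $F$ is defined near $\supp\mu_0^+$. For the second, use Lemma \ref{lem:cutout}(iii) to choose $h$ with $\mu_\infty^-\ne0$. For this martingale, one of the functions $\Psi$ is positive on a nonempty open set, and there $Y^{f_z}>0$. Any weak accumulation point of the measures $(\mu_n^-\circ f_z)\nu$ is then nonzero and supported on $f_z^{-1}(A)$. By Theorem \ref{thm:main}(ii), it gives mass at most $Kr^{k-\alpha-\e}$ to balls of radius $r$. The mass distribution principle and (ii) complete the proof.
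\end{proof}

In \cite[Theorem 13.1]{SS18}, sums of the ball cut-out set with linear images of an arbitrary set $E$ are handled under the additional condition $\dim_HE>d-1$. This condition is not needed.

\begin{cor}
Let $A$ be the ball cut-out set, and let $E\subset\R^d$ be a Borel set with $\dim_HE>\alpha$. Almost surely on $\mu_\infty\ne0$, the set $A+g(E)$ has nonempty interior for all $C^\infty$ diffeomorphisms $g$ of $\R^d$. If $E$ is the compact support of an Ahlfors regular measure, this holds for all diffeomorphisms which are locally $C^m$ for some $m>1$.
\end{cor}

\begin{proof}
By Frostman's lemma, a compact subset of $E$ carries a nonzero measure $\nu$ with $\nu(B(x,r))\le Cr^s$, where $s>\alpha$. In the regular case, let $\nu$ be the regular measure. Apply Theorem \ref{thm:main} to $(\mu_n^-)$ and $\Gamma_{m,R}$ for all rational $h$ and $R$. In general we use one $m$ so large that $\gamma_*>N/m$, and in the regular case all rational $m>1$. Then $\mu_\infty^-*g\nu$ has the continuous density $z\mapsto Y^{z-g}$, and is supported on $A+g(E)$. By Lemma \ref{lem:cutout}(iii), it is nonzero for some $h$.
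\end{proof}

\section{Convex curves and non-tube-null sets}\label{sec:convex}

A \textbf{convex tube} of width $w$ is the open $w$-neighbourhood of the graph of a convex function on an interval. A planar set is \textbf{convex tube null} if it can be covered by countably many convex tubes of arbitrarily small total width. In \cite[Section 1.2]{SS15}, where the interval is $[0,1]$, sets without this property are constructed in every dimension between $5/3$ and $2$. It is suggested there that the method could reach $3/2$, and conjectured that for some $\delta>0$ all sets of Hausdorff dimension $1+\delta$ are convex tube null.

\begin{thm}\label{thm:convex}
\begin{enumerate}
\item[\emph{(i)}] For $d=2$ and $0<\alpha<1$, the ball cut-out measure almost surely satisfies $\mu_\infty(T)\le Kw$ for all $w>0$ and all convex tubes $T$ of width $w$.
\item[\emph{(ii)}] There is a compact set $A\subset[0,1]^2$ with $\dim_HA=\dim_BA=1$ which supports a nonzero measure with the same property. In particular, no set containing $A$ is convex tube null.
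\end{enumerate}
\end{thm}

The value $1$ is optimal, since sets of zero length are convex tube null.

\begin{proof}
Let $\nu$ be Lebesgue measure on $E=[-2,2]$. Let $\Gamma$ consist of the maps $x\mapsto(x,\varphi(x))$, where $\varphi$ is convex, $1$-Lipschitz and $|\varphi(0)|\le8$, together with their compositions with the eight symmetries of the square $[-1,1]^2$.

The graph of a convex function consists of its endpoints and at most three arcs, on which the slope is below $-1$, in $[-1,1]$, or above $1$. After a symmetry, each of these parts lies on the graph of a convex $1$-Lipschitz function $\varphi$ on $\R$. The $w$-neighbourhood of that graph is covered by the graphs of $\varphi+z$, $|z|\le2w$. If $w\le1$ and the neighbourhood meets $B(0,2)\supset\supp\mu_0^\pm$, all these graphs belong to $\Gamma$. Since tubes are open, Fubini's theorem gives, for either soft cut-out,
\begin{equation}\label{eq:tube}
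\mu_\infty^\pm(T)\le\liminf_n\mu_n^\pm(T)\le Cw\sup_{n,\,f\in\Gamma}Y_n^f\,.
\end{equation}
This also holds for $w>1$, as one sees by integrating over horizontal lines.

Put $\xi=(1-\alpha)/2$ and $m=1+\xi$. The derivative of $\varphi$ increases by at most $2$ in total. Hence there are at most $2\cdot2^{\xi\ell}$ pieces of level $\ell$ on which it increases by more than $2^{-\xi\ell}$. On every other piece, $\varphi$ is $2^{-m\ell}$-close to an affine function. Choosing $\Gamma_\ell$ as in Section \ref{subsec:families}, with affine functions as the polynomials, makes all these other pieces good. By Lemma \ref{lem:A3}(i) with $\gamma_0=\theta=\xi$, Theorem \ref{thm:bad} applies, and
\begin{equation}\label{eq:rate}
\sup_{f\in\Gamma}\,\sup_{n'\ge n}|Y_{n'}^f-Y_n^f|\le K2^{-\gamma n}\quad\text{for all }n\,.
\end{equation}
Together with \eqref{eq:tube} and Lemma \ref{lem:cutout}(ii), this proves (i).

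For (ii), we use $(\mu_n^-)$ with a fixed small $h$, and let $\alpha_j$ tend to $1$ slowly. By Lemma \ref{lem:cutout}(i), for a given $\alpha<1$ the exponent $\gamma$ and the tail bound for $K$ in \eqref{eq:rate} are the same for all sequences $\alpha_j\le\alpha$. So there are integers $n_1<n_2<\cdots$ such that, for every sequence with $\alpha_j\le1-2^{-i}$,
\begin{equation}\label{eq:stage}
\PP\Big(\sup_{f\in\Gamma}\,\sup_{n\ge n_i}|Y_n^f-Y_{n_i}^f|>2^{-i-3}\Big)\le2^{-i-1}\,.
\end{equation}
Let $\alpha_j=0$ for $j\le n_1$, and $\alpha_j=1-2^{-i}$ for $n_i<j\le n_{i+1}$. Then $\mu_{n_1}^-=\mu_0^-$. Up to generation $n_{i+1}$, the martingale agrees with one to which \eqref{eq:stage} applies. Therefore, with probability at least $1/2$,
\[
|Y_n^f-Y_0^f|\le1/8\quad\text{for all }n\text{ and all }f\in\Gamma\,.
\]
On this event, integration over horizontal lines gives $\|\mu_\infty^-\|\ge\|\mu_0^-\|-1/2>0$, and \eqref{eq:tube} gives $\mu_\infty^-(T)\le Cw$. In particular $\mu_\infty^-(B(y,r))\le Cr$, so $\dim_HA\ge1$. On the other hand, $\overline{\dim}_BA\le1$ almost surely, by Lemma \ref{lem:cutout}(iv) with $\alpha=1$. Any cover of $A$ by convex tubes has total width at least $\|\mu_\infty^-\|/C$. Finally, a homothety moves $A$ into $[0,1]^2$.
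\end{proof}

\begin{rem}\label{rem:lip}
Alberti, Cs\"ornyei and Preiss \cite[Theorem 2]{ACP} proved that every Lebesgue null set in the plane can be covered by neighbourhoods of $1$-Lipschitz graphs over the two axes, with arbitrarily small total width. By the argument for \eqref{eq:tube}, $Y_n^f$ is therefore unbounded over $n$ and such graphs whenever $\mu_\infty$ is nonzero and singular. Thus Theorem \ref{thm:main} has no analogue for $m=1$, and the range $m>1$ is the largest possible.
\end{rem}

\end{document}
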